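\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\def\bR{{\mathbb R}}
\def\sE{{\mathscr E}}
\def\sF{{\mathscr F}}
\def\sS{{\mathscr S}}
\def\sH{{\mathscr H}}
\def\sW{{\mathscr W}}
\def\sC{{\mathscr C}}
\def\bs{\mathbf{s}}
\def\bD{\mathbf{D}}
\def\fm{\mathfrak{m}}
\def\hI{\widehat{I}}
\def\hm{\widehat{\mathfrak{m}}}
\def\hE{\widehat{\mathscr E}}
\def\hF{\widehat{\mathscr F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Dirichlet forms with discontinuous scale]{Hilbert space approach to Dirichlet forms with discontinuous scale}
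\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li attached a quadratic form to an interval carrying a non-decreasing scale function $\bs$ and a speed measure $\fm$, and proved that it is represented by a regular and irreducible Dirichlet form on a subset of the line. We give a short proof of this theorem under the same hypotheses. One isometry shows that the energy of $f$ is the least Dirichlet integral of a function $h$ with $f=h\circ\bs$, up to the factor $1/2$. Closedness, the Markovian property, regularity and irreducibility then take a few lines each. We also show that every other regular representation is a continuous injective image of this canonical one. Li's further assertion that it is always a homeomorphic image is true exactly when all functions in the canonical domain vanish at infinity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

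A regular diffusion on an interval becomes a time-changed Brownian motion once its scale function is used as a coordinate. This note is about the same change of coordinate for a scale function that may jump and may be constant on intervals. The terminology for Dirichlet forms is that of \cite{FOT11,CF12}.

Feller's operator $\frac12\frac{d^2}{d\fm\, d\bs}$ has been extended in two directions. Speed measures without full support go back to Kac and Krein \cite{KK74} and lead to \emph{quasidiffusions}. Strictly increasing but discontinuous scales were treated by Sch\"utze \cite{S79}. Li \cite{L22,L23,L24} allowed both degeneracies, as well as flat pieces of $\bs$, and associated a quadratic form $(\sE,\sF)$ to the triple $(I,\bs,\fm)$. His main theorem \cite[Theorem~3.1]{L23} builds on the fact that $(\sE,\sF)$ is a Dirichlet form in the wide sense \cite[Theorem~2.8]{L23}. It says that $\bs$ transports $(\sE,\sF)$ to an explicit regular and irreducible Dirichlet form $(\hE,\hF)$, which is a \emph{regular representation} in the sense of Fukushima \cite{F71}. A treatment by resolvents was given later in \cite{LL23}.

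The proof in \cite{L23} first identifies the transported function space, by a long change of variables with a generalized inverse and several exceptional sets (Lemma~2.7 and Appendix~A there). The Markovian property is then taken from the theory of time changes. Regularity is obtained by cut-off estimates, one boundary case at a time, or alternatively from that theory and the same appendix. Irreducibility is obtained by locating a gap across which an invariant set would have to change.

We prove both theorems, and Li's Lemma~2.7, from the formula
\begin{equation}\label{eq:intro}
	\sE(f,f)=\min\Big\{\frac12\int h'(t)^2dt:\ h\circ\bs=f\Big\}.
\end{equation}
The formula holds because two families of indicator functions have the same inner products, and so no inverse of $\bs$ is needed. The Markovian property is immediate from it. One truncation gives regularity for all boundary types at once. Irreducibility follows from the uniqueness of the minimizer and the intermediate value theorem. No stochastic process, time change or capacity enters, and the only result on Dirichlet forms that we quote for this proof is the standard description of invariant sets.

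The tools are classical. The proof of \eqref{eq:intro} is an instance of the argument behind Aronszajn's theorem on restrictions of reproducing kernels \cite{A50}. Spaces of functions differentiable with respect to a measure are studied through such kernels in \cite{JT18,SS25}. Affine interpolation across gaps is used in \cite{LY17,L23,LL23}, and truncation followed by weak compactness is a standard device, as in \cite[\S1.4]{FOT11}. Lemma~\ref{LMm} and the estimate \eqref{eq:point} are condensed forms of arguments in \cite{L23}, proved again here. Our contribution is the way these tools are combined.

We also examine the companion statement \cite[Theorem~3.6]{L23} that all regular representations are homeomorphic outside polar sets. It is false in that generality, and \S\ref{SECcircle} gives a counterexample. Using characters as in \cite{F71} (see also \cite{HKT12}), we prove it with ``continuous bijection'' in place of ``homeomorphism'', and we determine when homeomorphisms always exist. Numbers and comments refer to the arXiv text \cite{L23} of March 2023, which we have not compared with the journal article \cite{L24}. The non-strong Markov process and its Ray--Knight compactification \cite[\S4]{L23} are not revisited.

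In \S\ref{SEC2} we fix the setting, prove \eqref{eq:intro} and deduce that $(\sE,\sF)$ is closed and Markovian. The main theorem is Theorem~\ref{THMmain}, and its proof is complete at the end of \S\ref{SEC31}. The remaining parts, \S\ref{SEC32} and the examples in \S\ref{SEC4}, concern uniqueness only.

\subsection*{Notations}
For a locally compact space $E$, the symbols $C_c(E)$ and $C_\infty(E)$ denote the real continuous functions with compact support and those vanishing at infinity. For a form $(\sE,\sF)$ on $L^2(\fm)$ we write $\sE(f):=\sE(f,f)$, $\sE_1(f):=\sE(f)+\|f\|^2_{L^2(\fm)}$ and $\sF_b:=\sF\cap L^\infty(\fm)$.

\section{Quadratic forms given by discontinuous scales}\label{SEC2}

\subsection{Scale function and speed measure}

Fix $-\infty\le l<r\le\infty$. Let $\bs$ be a non-constant, non-decreasing real function on $(l,r)$, and put $\bs(l-)=\bs(l):=\bs(l+)$ and $\bs(r+)=\bs(r):=\bs(r-)$. Let $\fm$ be a Borel measure on $[l,r]$ that is finite on compact subsets of $(l,r)$. An endpoint $j\in\{l,r\}$ is \emph{approachable} if $\bs(j)$ is finite. It is \emph{reflecting} if, in addition, it has a neighbourhood in $[l,r]$ of finite measure. The interval $I$ consists of $(l,r)$ and the reflecting endpoints, so $\fm$ is finite on compact subsets of $I$.

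Write $D^\pm:=\{x:\bs(x\pm)\ne\bs(x)\}$, $D:=D^+\cup D^-$ and $D^0:=D^+\cap D^-$. A maximal open interval $(c,d)$ on which $\bs$ is constant is \emph{isolated} if $c,d\in D\cup\{l,r\}$. In that case $J_c^d$ denotes $(c,d)$ with $c$ added if $c\notin D^+$ and $d$ added if $d\notin D^-$. The set $\mathrm{supp}[\bs]$ consists of the points of $[l,r]$ near which $\bs$ is not constant. The standing assumptions are those of \cite{L23}.

\begin{hypothesis}
\leavevmode
\begin{itemize}
\item[(DK)] If $j\in\{l,r\}$ is an endpoint of an isolated interval, then $j$ is reflecting.
\item[(DM)] $\mathrm{supp}[\bs]\subset\mathrm{supp}[\fm]$, and $\fm$ charges each point of $D^0$ and each $J_c^d$ with $(c,d)$ isolated.
\end{itemize}
\end{hypothesis}

Let $K$ be the closure of $\bs((l,r))$ in $\bR$, and set
\[
	B:=\{\bs(j):j\in\{l,r\}\setminus I\}\cap\bR,\qquad \hI:=K\setminus B,\qquad L:=[\bs(l),\bs(r)]\cap\bR.
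\]
Thus $\hI$ is locally compact, and $B$ is the set of its finite endpoints that do not belong to it. The components $(\widehat a_k,\widehat b_k)$ of $L\setminus K$ are called \emph{gaps}. They are bounded and their endpoints lie in $K$. Put $\hm(A):=\fm(\bs^{-1}(A))$ for Borel sets $A\subset\hI$. The two hypotheses are used only through the next lemma.

\begin{lemma}\label{LMm}
The set $\hI$ is dense in $K$, and $\hm$ is a Radon measure on $\hI$ with full support.
\end{lemma}
\begin{proof}
Let $C\subset\hI$ be compact. As $x$ tends to an endpoint $j\notin I$, the value $\bs(x)$ tends to $\bs(j)\notin C$. So $\bs^{-1}(C)$ lies in a compact subset of $I$, and $\hm(C)<\infty$.

Let $t$ be an isolated point of $K$. Then $T:=\{x\in[l,r]:\bs(x)=t\}$ is an interval meeting $(l,r)$, with endpoints $c\le d$. Since $t$ is isolated, $\bs(c-)<t\le\bs(c+)$ unless $c=l$, and $\bs(d-)\le t<\bs(d+)$ unless $d=r$. Hence either $T$ is a point of $D^0$, or $(c,d)$ is isolated and $T=J_c^d$. By (DK) we have $T\subset I$, so $t\notin B$. As $B$ is finite, this proves the density. By (DM) we also have $\hm(\{t\})>0$.

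Now let $G$ be an open interval that meets $K$ and misses $B$. If $\bs$ takes only finitely many values in $G$, then $G$ contains an isolated point of $K$, which is an atom of $\hm$. Otherwise $\bs$ is non-constant on some open interval contained in $\bs^{-1}(G)$. That interval meets $\mathrm{supp}[\bs]$, so it has positive measure by (DM). In both cases $\hm(G\cap\hI)>0$.
\end{proof}

In particular the endpoints of all gaps belong to $\hI$.

\subsection{Differentiation with respect to $\bs$}

Let $\mu_d^\pm:=\sum_{x\in D^\pm}|\bs(x\pm)-\bs(x)|\,\delta_x$, and let $\mu_c$ be the Stieltjes measure of the continuous part $\bs_c$ of $\bs$. For $x<y$ in $I$ put
\[
	e_{xy}:=\big(1_{(x,y)},1_{[x,y)},1_{(x,y]}\big)\in\sH:=L^2(\mu_c)\oplus L^2(\mu_d^+)\oplus L^2(\mu_d^-).
\]
The decomposition of $\bs$ into its continuous part and its jumps reads
\begin{equation}\label{eq:norm}
	\bs(y)-\bs(x)=\mu_c((x,y))+\mu_d^+([x,y))+\mu_d^-((x,y])=\|e_{xy}\|_\sH^2.
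\end{equation}

\begin{definition}
A function $f:I\to\bR$ belongs to $\sS$ if there is $g=(g^c,g^+,g^-)\in\sH$ such that
\begin{equation}\label{eq:S}
	f(y)-f(x)=\langle g,e_{xy}\rangle_\sH\qquad\text{for all }x<y\text{ in }I.
\end{equation}
We then write $df/d\bs:=g$.
\end{definition}

\begin{remark}\label{RMS}
Shrinking the interval in \eqref{eq:S} to a point shows that $f$ has one-sided limits, that $f(x\pm)=f(x)$ off $D^\pm$, and that
\[
	g^\pm(x)=\frac{f(x\pm)-f(x)}{\bs(x\pm)-\bs(x)},\qquad x\in D^\pm.
\]
What remains of $f$ after its jumps are subtracted is an indefinite integral $f^c$ of $g^c\,d\mu_c$. So $g$ is unique, and \eqref{eq:S} is \cite[Definition~2.5]{L23} written in integrated form, as it is in \cite{L22}. (In \cite{L23} the condition on $f^c$ is phrased as $f^c=F\circ\bs_c$ with $F$ absolutely continuous and $g^c=F'\circ\bs_c$. This is the same, because $\bs_c$ carries $\mu_c$ to Lebesgue measure and is injective off countably many $\mu_c$-null intervals.)
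\end{remark}

Let $\dot H^1$ be the space of functions $h$ on $L$ that are indefinite integrals of some $h'\in L^2(L)$, and put $\bD(h):=\int_Lh'(t)^2dt$. The following lemma is the key step.

\begin{lemma}\label{LMkey}
We have $\sS=\{h\circ\bs:h\in\dot H^1\}$, and for $f\in\sS$,
\begin{equation}\label{eq:min}
	\|df/d\bs\|_\sH^2=\min\{\bD(h):h\in\dot H^1,\ h\circ\bs=f\text{ on }I\}.
\end{equation}
Exactly one of the competing functions $h$ is affine on every gap, and it is the only minimizer. We denote it by $\bar f$.
\end{lemma}
\begin{proof}
By \eqref{eq:norm}, the inner product of $e_{xy}$ and $e_{x'y'}$ is $\big(\bs(y\wedge y')-\bs(x\vee x')\big)^+$. This is also the inner product of $1_{(\bs(x),\bs(y))}$ and $1_{(\bs(x'),\bs(y'))}$ in $L^2(L)$. The vectors $e_{xy}$ span a dense subspace of $\sH$, by the uniqueness of $g$ in \eqref{eq:S} for $f=0$. Hence there is a linear isometry
\[
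	V:\sH\to L^2(L),\qquad Ve_{xy}=1_{(\bs(x),\bs(y))}.
\]
For $h\in\dot H^1$,
\[
	h(\bs(y))-h(\bs(x))=\langle h',Ve_{xy}\rangle_{L^2(L)}=\langle V^*h',e_{xy}\rangle_\sH.
\]
So $h\circ\bs\in\sS$, with derivative $V^*h'$, and $\|V^*h'\|_\sH^2\le\bD(h)$. Conversely, given $f\in\sS$ with derivative $g$, take $h'=Vg$. Then $V^*h'=g$, so $h\circ\bs=f$ for a suitable constant of integration, and $\bD(h)=\|g\|_\sH^2$. This proves the first two assertions.

All competitors agree on $K$ by continuity, so at most one is affine on every gap. Given any competitor $h$, replace $h'$ on each gap by its mean over that gap. Integrals between points of $K$ do not change, so this produces a competitor $\bar f$ that is affine on every gap. The replacement is an orthogonal projection in $L^2(L)$. Therefore $\bD(h)=\bD(\bar f)+\bD(h-\bar f)$, and $\bar f$ is the only minimizer.
\end{proof}

The map $f\mapsto\bar f$ is linear. Put $\widehat f:=\bar f|_{\hI}$. Since $\bar f(\bs(x))=f(x)$ and $\bar f(\bs(x\pm))=f(x\pm)$, this is the function called $\widehat\iota f$ in \cite{L23}. Both $\bs(I)$ and $\hI$ are dense in $K$, so for $h\in\dot H^1$ and $f\in\sS$,
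\begin{equation}\label{eq:dict}
	h\circ\bs=f\quad\Longleftrightarrow\quad h|_{\hI}=\widehat f.
\end{equation}
Thus $f\mapsto\widehat f$ is a bijection from $\sS$ onto $\widehat\sS:=\{h|_{\hI}:h\in\dot H^1\}$, which is the content of \cite[Lemma~2.7]{L23}.

\subsection{The form of the triple $(I,\bs,\fm)$}

With boundary values understood as limits, Li's form is
\[
\begin{aligned}
	&\sF:=\{f\in\sS\cap L^2(I,\fm):f(j)=0\text{ at each approachable endpoint }j\notin I\},\\
	&\sE(f_1,f_2):=\tfrac12\langle df_1/d\bs,\,df_2/d\bs\rangle_\sH.
\end{aligned}
\]
For $f=h\circ\bs$ the boundary condition says that $h=0$ on $B$. For such $h$, the inclusion $\bs(I)\subset\hI\cup B$ gives
\begin{equation}\label{eq:Lp}
	\|h\circ\bs\|_{L^p(I,\fm)}=\|h\|_{L^p(\hI,\hm)},\qquad p=2,\infty.
\end{equation}
Let $\sW:=\{h\in\dot H^1:h|_B=0,\ h|_{\hI}\in L^2(\hm)\}$. Lemma~\ref{LMkey} now yields
\begin{equation}\label{eq:F}
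	\sF=\{h\circ\bs:h\in\sW\},\qquad \sE(f)=\tfrac12\bD(\bar f),\qquad \sE(h\circ\bs)\le\tfrac12\bD(h).
\end{equation}

\begin{theorem}[{\cite[Theorem~2.8]{L23}}]\label{THMwide}
$(\sE,\sF)$ is a Dirichlet form in the wide sense on $L^2(I,\fm)$. That is, it is a closed, Markovian, non-negative symmetric form, whose domain need not be dense.
\end{theorem}
\begin{proof}
If $f\in\sF$ vanishes $\fm$-a.e., then $\widehat f=0$ by \eqref{eq:Lp} and Lemma~\ref{LMm}, so $f=0$. Hence the form is well defined on equivalence classes.

Let $f\in\sF$, and let $\varphi$ be $1$-Lipschitz with $\varphi(0)=0$. Then $\varphi\circ\bar f\in\sW$ and $\bD(\varphi\circ\bar f)\le\bD(\bar f)$. By \eqref{eq:F}, $\varphi\circ f\in\sF$ and $\sE(\varphi\circ f)\le\sE(f)$. This is the Markovian property.

The Cauchy--Schwarz inequality gives $\bar f(t)^2\le2\bar f(t')^2+2|t-t'|\,\bD(\bar f)$. Averaging in $t'$ with respect to $\hm$ over a fixed compact subset of $\hI$ of positive measure, we find a constant $M$ such that
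\begin{equation}\label{eq:point}
	\bar f(t)^2\le M(1+|t|)\,\sE_1(f),\qquad t\in L,\ f\in\sF.
\end{equation}
Let $(f_n)$ be $\sE_1$-Cauchy. Then $\bar f_n$ converges pointwise on $L$ to a function $h$, while $(\bar f_n')$ is Cauchy in $L^2(L)$ and $(\widehat f_n)$ is Cauchy in $L^2(\hm)$. Hence $h\in\sW$, $\bD(\bar f_n-h)\to0$, and $\widehat f_n\to h$ in $L^2(\hm)$. By \eqref{eq:Lp} and \eqref{eq:F}, $\sE_1(f_n-h\circ\bs)\to0$. So the form is closed.
\end{proof}

\section{Regular representations}\label{SEC3}

Two Dirichlet forms in the wide sense are \emph{equivalent} if there is an algebra isomorphism between the bounded parts of their domains that preserves the $L^\infty$-norm, the $L^2$-norm and the energy \cite{F71}. A Dirichlet form $(\sE',\sF')$ on $L^2(I',\fm')$ is \emph{regular} if $I'$ is a locally compact separable metric space, $\fm'$ is Radon with full support, and $\sF'\cap C_c(I')$ is $\sE'_1$-dense in $\sF'$ and uniformly dense in $C_c(I')$. A \emph{regular representation} of a form is a regular form equivalent to it.

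A Dirichlet form is \emph{irreducible} if every invariant set of its semigroup is null or has null complement. We use the following fact \cite[Theorem~1.6.1]{FOT11}: if $A$ is invariant and $u\in\sF'$, then
\begin{equation}\label{eq:inv}
	1_Au\in\sF'\qquad\text{and}\qquad\sE'(u)=\sE'(1_Au)+\sE'(1_{A^c}u).
\end{equation}

\subsection{The canonical representation}\label{SEC31}

Define $\hF:=\{\widehat f:f\in\sF\}$ and $\hE(\widehat f_1,\widehat f_2):=\sE(f_1,f_2)$. For $u=\widehat f$ we also write $\bar u$ for $\bar f$. By Lemma~\ref{LMkey} and \eqref{eq:dict}, $\bar u$ is the unique extension of $u$ in $\dot H^1$ with least Dirichlet integral.

\begin{theorem}[{\cite[Theorem~3.1]{L23}}]\label{THMmain}
The measure $\hm$ is Radon on $\hI$ with full support, and $(\hE,\hF)$ is a regular, irreducible Dirichlet form on $L^2(\hI,\hm)$. It is given by
\begin{equation}\label{eq:main}
\begin{aligned}
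	&\hF=\Big\{u\in\widehat\sS\cap L^2(\hI,\hm):\lim_{\hI\ni t\to b}u(t)=0\text{ for }b\in B\Big\},\\
	&\hE(u,u)=\frac12\int_{\hI}u'(t)^2dt+\frac12\sum_k\frac{\big(u(\widehat b_k)-u(\widehat a_k)\big)^2}{\widehat b_k-\widehat a_k},
\end{aligned}
\end{equation}
and $(\hI,\hm,\hE,\hF)$ is a regular representation of $(I,\fm,\sE,\sF)$.
\end{theorem}
\begin{proof}
The assertion on $\hm$ is Lemma~\ref{LMm}. By \eqref{eq:dict} and \eqref{eq:F}, $\hF=\{h|_{\hI}:h\in\sW\}$, which is the first line of \eqref{eq:main}. The second line is $\frac12\bD(\bar u)$, with the integral split between $\hI$ and the gaps. The linear bijection $f\mapsto\widehat f$ preserves the energy by definition and the two norms by \eqref{eq:Lp}. By \eqref{eq:dict} it respects products of bounded elements and commutes with contractions. So, by Theorem~\ref{THMwide}, $(\hE,\hF)$ is closed, Markovian and equivalent to $(\sE,\sF)$.

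\emph{Regularity.} The restrictions to $\hI$ of the functions in $C_c^\infty(\bR\setminus B)$ lie in $\hF\cap C_c(\hI)$. By the Stone--Weierstrass theorem they are uniformly dense in $C_c(\hI)$. They are also dense in $L^2(\hm)$, since $\hm$ is a Radon measure on $\bR\setminus B$.

It remains to approximate $u\in\hF$. Since $u=u^+-u^-$, we may assume $u\ge0$. Put
\[
	h_n(t):=\Big(\bar u(t)-\frac1n\Big)^+\wedge\Big(n-\frac{|t|}{n}\Big)^+,\qquad u_n:=h_n|_{\hI}.
\]
The second function in the minimum has Dirichlet integral at most $2$, so $\bD(h_n)\le\bD(\bar u)+2$. The function $u_n$ vanishes outside the compact set $\{t\in K:|t|\le n^2,\ \bar u(t)\ge1/n\}$, which misses $B$. Thus $u_n\in\hF\cap C_c(\hI)$. Moreover $0\le u_n\le u$ and $u_n\to u$ pointwise, hence in $L^2(\hm)$. The sequence $(u_n)$ is bounded in the Hilbert space $(\hF,\hE_1)$, so a subsequence converges weakly there, and its limit must be $u$. A closed subspace is weakly closed. Therefore $u$ lies in the $\hE_1$-closure of $\hF\cap C_c(\hI)$.

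\emph{Irreducibility.} Suppose that $A$ is invariant and that neither $A$ nor $A^c$ is null. Choose $a<b$ in $\hI$ such that both sets meet $[a,b]$ in positive measure. Choose $u\in\hF$ with $u\ge0$ and $u=1$ on $[a,b]\cap\hI$. Then $\bar u=1$ on $[a,b]$.

By \eqref{eq:inv}, the function $1_Au-1_{A^c}u$ has a continuous version $w\in\hF$, and $\hE(w)=\hE(u)$. As $\hm$ has full support, $|w|=u$ on $\hI$. So $|\bar w|$ is an extension of $u$, and
\[
	\bD(|\bar w|)\le\bD(\bar w)=\bD(\bar u).
\]
The uniqueness of the minimizer gives $|\bar w|=\bar u$, which equals $1$ on $[a,b]$. But the continuous function $\bar w$ takes both values $1$ and $-1$ on $[a,b]$, so it has a zero there. This is a contradiction.
\end{proof}

\begin{remark}
Consider Brownian motion on $L$, killed on $B$ and reflected at the other finite endpoints. Then $\bar u(t)$ is the mean value of $u$ at the first visit to $\hI$ of the motion started at $t$. So $\hE(u)=\frac12\bD(\bar u)$ is the formula that defines its trace form on $L^2(\hI,\hm)$ in \cite[\S6.2]{FOT11}. This is the link with quasidiffusions stated in \cite[Theorem~3.3]{L23}. It was not used above.
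\end{remark}

\subsection{Maps between regular representations}\label{SEC32}

A form $(\sE',\sF')$ on $L^2(I',\fm')$ is the \emph{image} of $(\hE,\hF)$ under a Borel map $\gamma:\hI\to I'$ if $\fm'=\hm\circ\gamma^{-1}$ and $v\mapsto v\circ\gamma$ maps $\sF'$ onto $\hF$ and preserves the energy. This map is then onto $L^2(\hm)$, since its range is closed and contains $\hF$.

As in \cite{CF12}, increasing closed sets $F_n\subset I'$ form a \emph{nest} if the elements of $\sF'$ that vanish a.e.\ outside some $F_n$ are dense in $\sF'$. A set is \emph{polar} if it misses all members of some nest.

We shall repeatedly use a consequence of \eqref{eq:point}. Point evaluations are continuous on $\hF$, and so
\begin{equation}\label{eq:sep}
	\text{a dense subset of $\hF$ separates the points of $\hI$ and has no common zero.}
\end{equation}

\begin{theorem}\label{THMuni}
Let $(I',\fm',\sE',\sF')$ be a regular representation of $(I,\fm,\sE,\sF)$. Let $\Psi:\sF'_b\to\hF_b$ be an isomorphism realizing the equivalence, and put $\sC:=\sF'\cap C_c(I')$. There is a unique map $\gamma:\hI\to I'$ such that $\Psi v=v\circ\gamma$ on $\hI$ for all $v\in\sC$. It has the following properties.
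\begin{itemize}
\item[\rm(1)] $\gamma$ is a continuous injection, and $(\sE',\sF')$ is the image of $(\hE,\hF)$ under $\gamma$.
\item[\rm(2)] $I'\setminus\gamma(\hI)$ is polar and contains every polar set.
\item[\rm(3)] If $\hF\subset C_\infty(\hI)$, and in particular if $l$ and $r$ are both approachable, then $\gamma$ is a homeomorphism onto $I'$.
\end{itemize}
\end{theorem}
\begin{proof}
The space $\Psi\sC$ is dense in $\hF_b$, hence in $\hF$. For $t\in\hI$, the functional $v\mapsto(\Psi v)(t)$ on $\sC$ is linear, multiplicative, bounded by $\|v\|_\infty$, and non-zero by \eqref{eq:sep}. It extends to a character of $C_\infty(I')$, so it is the evaluation at a unique point $\gamma(t)$.

(1) The map $\gamma$ is injective by \eqref{eq:sep}. It is continuous because $v\circ\gamma$ is continuous for all $v\in\sC$, and hence for all $v\in C_\infty(I')$. Since $\Psi$ preserves $L^2$ inner products,
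\[
	\int vw^2\,d\fm'=\int vw^2\,d(\hm\circ\gamma^{-1}),\qquad v,w\in\sC.
\]
So the finite measures $w^2\cdot\fm'$ and $w^2\cdot(\hm\circ\gamma^{-1})$ coincide. Countably many of the sets $\{w\ne0\}$ cover $I'$, whence $\fm'=\hm\circ\gamma^{-1}$. The $L^2$-isometry $v\mapsto v\circ\gamma$ maps the dense subspace $\sC$ of $\sF'$ onto a dense subspace of $\hF$ and preserves the energy there. As both forms are closed, (1) follows.

(2) Let $C_n$ be increasing compact sets whose interiors cover $\hI$. By (1) and the regularity of $\hE$, the compact sets $\gamma(C_n)$ form a nest. So $I'\setminus\gamma(\hI)$ is polar. Suppose next that $\gamma(t)$ misses all members of a nest $(F_n)$. If $v\in\sF'$ vanishes a.e.\ outside $F_n$, then $v\circ\gamma$ vanishes a.e.\ near $t$, and its continuous version vanishes at $t$. This contradicts \eqref{eq:sep}.

(3) Here $v\circ\gamma\in C_\infty(\hI)$ for all $v\in\sC$, and hence for all $v\in C_\infty(I')$. So preimages of compact sets are compact, and $\gamma$ is a homeomorphism onto a closed set. That set carries $\fm'$, so it equals $I'$. Finally, if both endpoints are approachable, then $K$ is compact, and $\hF\subset C_\infty(\hI)$ because $\bar u=0$ on $B$ for $u\in\hF$.
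\end{proof}

The condition in (3) cannot be weakened, even if a polar set may be discarded.

\begin{proposition}
If $\hF\not\subset C_\infty(\hI)$, then some regular representation is not the image of $(\hE,\hF)$ under any homeomorphism from $\hI$ onto the complement of a polar set.
\end{proposition}
\begin{proof}
Scaling and truncating a function in $\hF\setminus C_\infty(\hI)$, we obtain $\phi\in\hF_b$ and a sequence $(t_n)$ that leaves every compact subset of $\hI$, with $\phi(t_n)=1$. Fix $a\in\hI$. On $(\hF\cap C_c(\hI))+\bR\phi$, the functional $u\mapsto\lim_nu(t_n)$ is non-zero and vanishes on a dense subspace. So $u\mapsto\lim_nu(t_n)-u(a)$ is discontinuous, and its kernel is dense. The space $\hF$ is separable, as it embeds in $L^2(L)\oplus L^2(\hm)$. We can therefore choose a sequence $(u_i)$ in this kernel that is dense in $\hF$.

The map $\gamma:=(u_i)_{i\ge1}:\hI\to\bR^{\mathbb N}$ is continuous, has relatively compact range, and satisfies $\gamma(t_n)\to\gamma(a)$. By \eqref{eq:sep} it is injective and omits $0$. Let $I'$ be the closure of its range with $0$ removed, and let $\fm':=\hm\circ\gamma^{-1}$. This measure has full support, and it is Radon because $\hm(|u_i|>\varepsilon)<\infty$ for all $i$ and $\varepsilon>0$. As $\hI$ is $\sigma$-compact, $\gamma$ is a Borel isomorphism onto its range. So it defines an image form $(\sE',\sF')$ equivalent to $(\hE,\hF)$. The polynomials in the coordinates without constant term lie in $\sF'\cap C_\infty(I')$ and are dense in both $\sF'$ and $C_\infty(I')$. These two densities imply regularity \cite[Lemma~1.3.12]{CF12}.

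Suppose that a homeomorphism as in the statement exists. Then every element of $\sF'$ has a version whose restriction to the complement of a polar set is continuous. That complement contains $\gamma(\hI)$ by Theorem~\ref{THMuni}(2). Take $u\in\hF\cap C_c(\hI)$ with $u(a)=1$, and let $v$ be such a version of $u\circ\gamma^{-1}$. The continuous functions $v\circ\gamma$ and $u$ agree a.e., hence everywhere. This gives the contradiction $0=\lim_nu(t_n)=v(\gamma(a))=1$.
\end{proof}

\section{Examples}\label{SEC4}

\subsection{A half-line represented on a circle}\label{SECcircle}

Take $l=-1$, $r=1$, $\bs(x)=x/(1-x)$, and let $\fm$ be Lebesgue measure. Then $I=[-1,1)$, the map $\bs$ is a homeomorphism onto $\hI=[-1/2,\infty)$, and
\[
	\sE(f)=\frac12\int_{-1}^1f'(x)^2(1-x)^2dx.
\]
Give the set $I$ the topology of the circle $\mathbb T=\bR/2\mathbb Z$. Lipschitz functions on $\mathbb T$ belong to $\sF$ and are dense in $C(\mathbb T)$. The function $\psi_n:=(\bs/n-1)^+\wedge1$ equals $0$ near $-1$ and $1$ near $1$. It satisfies $\sE(\psi_n)=1/(2n)$ and $\psi_n\to0$ in $L^2(\fm)$. So every $f\in\sF\cap C_c([-1,1))$ is the $\sE_1$-limit of the functions $f+f(-1)\psi_n\in\sF\cap C(\mathbb T)$. Such $f$ are dense in $\sF$ by Theorem~\ref{THMmain}. Hence $(\mathbb T,\fm,\sE,\sF)$ is a regular representation.

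Here $\gamma=\bs^{-1}$ maps $\hI$ onto $\mathbb T$, so the only polar set is empty by Theorem~\ref{THMuni}(2). But $\mathbb T$ is compact and $\hI$ is not. Thus \cite[Theorem~3.6 and Corollary~3.7]{L23} fail for this triple. The proof given there uses a continuous map onto $\hI$ from a common refinement of the two representations. In general that map takes values only in the one-point compactification of $\hI$. In this example the refinement is $[-1,1]$.

\subsection{Reflecting Brownian motion}

Let $I=[-1,1]$, $\bs(x)=x$, and let $\fm$ be Lebesgue measure. The form is its own image under both $x\mapsto x$ and $x\mapsto-x$. So the map $\gamma$ in Theorem~\ref{THMuni} is unique only after the isomorphism $\Psi$ has been fixed.

\begin{thebibliography}{99}

\bibitem{A50} N.~Aronszajn, \emph{Theory of reproducing kernels}, Trans. Amer. Math. Soc., 68 (1950), pp.~337--404.

\bibitem{CF12} Z.-Q.~Chen and M.~Fukushima, \emph{Symmetric Markov Processes, Time Change, and Boundary Theory}, Princeton University Press, 2012.

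\bibitem{F71} M.~Fukushima, \emph{Regular representations of Dirichlet spaces}, Trans. Amer. Math. Soc., 155 (1971), pp.~455--473.

\bibitem{FOT11} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{HKT12} M.~Hinz, D.~Kelleher and A.~Teplyaev, \emph{Measures and Dirichlet forms under the Gelfand transform}, arXiv:1212.1099.

\bibitem{JT18} P.~Jorgensen and F.~Tian, \emph{On reproducing kernels, and analysis of measures}, arXiv:1807.04111.

\bibitem{KK74} I.~S.~Kac and M.~G.~Krein, \emph{On the spectral functions of the string}, Amer. Math. Soc. Transl. (2), 103 (1974), pp.~19--102.

\bibitem{L22} L.~Li, \emph{On diffusions with discontinuous scales}, arXiv:2208.02719.

\bibitem{L23} L.~Li, \emph{Dirichlet form approach to diffusions with discontinuous scale}, arXiv:2303.07574, March 2023.

\bibitem{L24} L.~Li, \emph{Dirichlet form approach to one-dimensional Markov processes with discontinuous scales}, J. Math. Soc. Japan, advance publication (2024), doi:10.2969/jmsj/92649264.

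\bibitem{LL23} L.~Li and Y.~Li, \emph{Resolvent approach to diffusions with discontinuous scale}, arXiv:2309.06211.

\bibitem{LY17} L.~Li and J.~Ying, \emph{On structure of regular Dirichlet subspaces for one-dimensional Brownian motion}, Ann. Probab., 45 (2017), pp.~2631--2654.

\bibitem{S79} D.~Sch\"utze, \emph{One-dimensional diffusions with discontinuous scale}, Z. Wahrsch. Verw. Gebiete, 49 (1979), pp.~97--104.

\bibitem{SS25} A.~B.~Simas and K.~J.~R.~Sousa, \emph{One-sided measure theoretic elliptic operators and applications to SDEs driven by Gaussian white noise with atomic intensity}, arXiv:2502.02264.

\end{thebibliography}

\end{document}
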